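\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, fullpage, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{On five-dimensional vacuum black holes in thermodynamic equilibrium with arbitrarily many horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary spacetime with several black holes is in thermodynamic equilibrium if all of its horizons have the same temperature and the same angular velocity. For the asymptotically flat vacuum Einstein equations in five dimensions, exact solutions of this kind were known with one or two horizons. We prove that they exist with any number of horizons, at every positive temperature and angular velocity. They consist of concentric black rings, with or without a central black hole. The metric is given by one elementary formula for all numbers of rings, and the positions of the horizons are found by minimizing an explicit function. The solutions have no conical singularities, and their exteriors are globally hyperbolic. We also determine their limits at high and low temperature, which confirm two predictions of Emparan and Figueras.
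\end{abstract}

\section{Introduction}

Let $t,z\in\R$, $\rho>0$, and let $\psi,\varphi$ be angles of period $2\pi$. Consider the metric
\begin{equation}\label{eq:metric}
 g=G_{tt}\,dt^2+2G_{t\psi}\,dt\,d\psi+G_{\psi\psi}\,d\psi^2+Y\,d\varphi^2+e^{2\nu}(d\rho^2+dz^2),
 \qquad Y\det G=-\rho^2,
\end{equation}
whose coefficients depend only on $(\rho,z)$. Ricci-flat metrics of this form describe five-dimensional stationary black holes that rotate in one plane. Each component of the horizon is generated by a Killing field $\partial_t+\Omega_i\partial_\psi$ and has a surface gravity $\kappa_i$, that is, a temperature $\kappa_i/2\pi$. The spacetime is said to be in \emph{thermodynamic equilibrium} if $\Omega_i$ and $\kappa_i$ do not depend on $i$. The question studied in this paper is how many horizons a regular, asymptotically flat solution in thermodynamic equilibrium can have.

Let us recall what is known. We set Newton's constant equal to $1$. Solutions of mass $M$, angular momentum $J$ and total horizon area $\cA$ are compared by means of
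\begin{equation}\label{eq:jaH}
 j=\sqrt{\frac{27\pi}{32}}\,\frac{J}{M^{3/2}},\qquad a_H=\frac{3}{16}\sqrt{\frac3\pi}\,\frac{\cA}{M^{3/2}}.
\end{equation}
With one horizon there are the Myers--Perry black hole \cite{MP}, with horizon $S^3$, and the black ring \cite{ER}, with horizon $S^1\times S^2$. With two horizons there are the black Saturn \cite{ElF}, which is a ring around a spherical hole, and the di-ring \cite{IM07,EK}.

Elvang, Emparan and Figueras \cite{EEF} found a curve of Saturns in thermodynamic equilibrium. They argued that there should be only finitely many equilibrium phases, perhaps three. Their reason was that a single ring is determined by its temperature and angular velocity, so that two rings in equilibrium would have to coincide. However, Emparan and Figueras \cite{EmF} and Iguchi and Mishima \cite{IM10} then found di-rings in equilibrium. A heuristic argument for thin rings in \cite{EmF} indicates that any number $R$ of rings can occur, with or without a central hole, and that
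\begin{equation}\label{eq:pred}
 j\,a_H\to\frac1{\sqrt2\,R}\qquad\text{as } j\to\infty .
\end{equation}
It was also suggested in \cite[Section 5]{EmF} that all multi-ring phases have their other end at the singular point $(j,a_H)=(1,0)$. The cases of three rings and of Saturns with several rings were raised as a problem in \cite[Section V]{IM10}. To our knowledge, no exact solution in thermodynamic equilibrium with more than two horizons has been obtained.

In this paper we construct such solutions for all $R$ and all $\kappa,\Omega>0$, and we establish both predictions for them.

\medskip

There are two general approaches to solutions with many horizons. The inverse scattering method \cite{BZ,Pom} can in principle produce any number of rings, using one soliton for each ring; see \cite[Section 5.4]{IIM}. The resulting formulas are complicated, and regularity has to be proved separately. For the Saturn this was done in \cite{CES,Sz}. The harmonic map method \cite{KWY} applies to general configurations, but it leaves open whether there are conical singularities. For recent work on Saturns with two spins, see \cite{Armas}.

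\subsection{An explicit formula for rigidly rotating solutions}\label{sec:formula}

Our construction rests on the observation that one soliton is enough for all the horizons, provided that they have the same angular velocity.

Fix $n\ge1$ and real numbers
\[
 e_0<e_1<\dots<e_n<e_{n+1}=:c .
\]
Set $N=\lceil n/2\rceil$ and $(a_i,b_i)=(e_{2i-1},e_{2i})$, $\ell_i=b_i-a_i$ for $i=1,\dots,N$. Thus $b_N=c$ if $n$ is odd. Define $\chi\in(0,1)$ and $\Omega>0$ by
\begin{equation}\label{eq:Omega}
 \chi=\prod_{i=1}^N\frac{a_i-e_0}{b_i-e_0},\qquad 2\Omega^2=\frac{\chi}{c-e_0}.
\end{equation}
For $e\in\R$, let $\mu(e)>0>\mu^*(e)$ be the two roots of
\begin{equation}\label{eq:roots}
 \lambda^2-(e-z)\lambda-\sigma=0,\qquad \sigma:=\rho^2/4 .
\end{equation}
Note that $\mu(e)$ is increasing in $e$. We write $\mu_j=\mu(e_j)$, $\mu_c=\mu(c)$, $\lambda_+=\mu(e_0)$ and $\lambda_-=\mu^*(e_0)$. Put
\begin{equation}\label{eq:fF}
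 f=\prod_{i=1}^N\frac{\mu(a_i)}{\mu(b_i)},\qquad
 F(\lambda)=(\mu_c-\lambda)\prod_{i=1}^N\frac{\mu(b_i)-\lambda}{\mu(a_i)-\lambda},\qquad h(\lambda)=F(\lambda)+\lambda .
\end{equation}
For a function $w(\lambda)$ we use the notations
\[
 w_\pm=w(\lambda_\pm),\qquad [w]=\frac{w_+-w_-}{r},\qquad r=\lambda_+-\lambda_-,\qquad\text{and we set}\quad \tau=[\lambda/F].
\]
Since $\lambda_-<0<\lambda_+<\mu_1$, the numbers $F_+$, $F_-$ and $\tau$ are positive. Finally, let
\begin{equation}\label{eq:s}
 s_{jl}=\begin{cases}(-1)^{j-l}&\text{if exactly one of $j,l$ equals $n+1$,}\\ 2(-1)^{j-l}&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}\label{eq:nu0}
 e^{2\nu_0}=\frac1{2f\mu_c}\prod_{j,l=1}^{n+1}K_{jl}^{-s_{jl}/2},\qquad K_{jl}=1+\frac{\sigma}{\mu_j\mu_l}.
\end{equation}

\begin{thm}\label{thm:alg}
The functions
\begin{equation}\label{eq:sol}
 G_{tt}=\frac{2\Omega^2f[F]}{\tau},\quad G_{t\psi}=-\frac{2\Omega f[h]}{\tau},\quad G_{\psi\psi}=\frac{2f[h^2/F]}{\tau},\quad
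 Y=\frac{\rho^2}{2f\mu_c},\quad e^{2\nu}=\frac{\tau\, e^{2\nu_0}}{2\Omega^2}
\end{equation}
satisfy $\det G=-2f\mu_c$, and the metric \eqref{eq:metric} that they define is Ricci-flat in $\rho>0$.
\end{thm}

Equation \eqref{eq:roots} gives $(\mu_j-\lambda_+)(\mu_j-\lambda_-)=\mu_j(e_j-e_0)$. Hence, by \eqref{eq:Omega},
\begin{equation}\label{eq:FF}
 F_+F_-=\frac{\mu_c}{2\Omega^2f}.
\end{equation}
This identity will be used many times.

\subsection{Regularity conditions and some preliminary notations}

The points $e_1,\dots,e_{n+1}$ divide the line $\rho=0$ into the \emph{rods}
\[
 I_0=(-\infty,e_1),\qquad I_k=(e_k,e_{k+1})\quad(1\le k\le n),\qquad I_{n+1}=(c,\infty).
\]
The rod $I_k$ with $k\le n$ will be a horizon if $k$ is odd, and an axis of $\partial_\varphi$ if $k$ is even. The rod $I_{n+1}$ will be the axis of $\partial_\psi$. The point $e_0$ lies in the interior of $I_0$.

We identify a slice $t=\mathrm{const}$ with a subset of $\R^4$ by
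\begin{equation}\label{eq:cart}
 x_1+ix_2=\sqrt{2\mu(c)}\,e^{i\psi},\qquad x_3+ix_4=\sqrt{-2\mu^*(c)}\,e^{i\varphi}.
\end{equation}
The closed horizon rods correspond to concentric annuli in the $(x_1,x_2)$-plane, the innermost one being a disc if $n$ is odd. Let $\Sigma$ be their complement in $\R^4$. We call $g$ \emph{regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item $g$ extends to a real analytic Lorentzian metric on $\R\times\Sigma$.
\item $g+dt^2-|dx|^2=O(|x|^{-2})$ as $|x|\to\infty$, and its derivatives of order $m$ are $O(|x|^{-2-m})$.
\item $dt$ is timelike and the level sets of $t$ are Cauchy hypersurfaces of $\R\times\Sigma$. In particular there are no closed causal curves.
\item At each horizon rod, $g$ extends analytically across a bifurcate Killing horizon with compact bifurcation surface and positive surface gravity.
\end{enumerate}
The Komar mass and angular momentum are given by the leading coefficients in
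\begin{equation}\label{eq:MJdef}
 G_{tt}=-1+\frac{8M}{3\pi|x|^2}+O(|x|^{-4}),\qquad G_{t\psi}=-\frac{x_1^2+x_2^2}{|x|^4}\Big(\frac{4J}{\pi}+O(|x|^{-2})\Big);
\end{equation}
see \cite{MP,Har}. For $0\le k\le n$ we set
\begin{equation}\label{eq:Gamma}
 C_k=\prod_{1\le j\le k<l\le n+1}(e_l-e_j)^{-s_{jl}},\qquad \Gamma_k=C_k\prod_{j=1}^k(e_j-e_0)^{(-1)^j}.
\end{equation}
Thus $\Gamma_0=1$. The exponents in $\Gamma_k$ add up to zero, so $\Gamma_k$ is unchanged by a dilation of the points.

\subsection{Statement of main results}

\subsubsection{Balance conditions}

The first result reduces the regularity of \eqref{eq:sol} to algebraic equations.

\begin{thm}[regularity]\label{thm:reg}
Suppose that $\Gamma_k=1$ for all even $k\le n$. Then the metric \eqref{eq:sol} is regular. For odd $k\le n$, the horizon $I_k$ has angular velocity $\Omega$ and surface gravity $\kappa_k=\Omega/\sqrt{\Gamma_k}$, and its area is $4\pi^2(e_{k+1}-e_k)/\kappa_k$. Its bifurcation surface is $S^3$ if $k=n$, and $S^1\times S^2$ otherwise. Moreover,
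\begin{equation}\label{eq:MJ}
 M=\frac{3\pi(1-\chi)}{8\Omega^2},\qquad J=\frac{\pi}{2\Omega}\bigg(\frac{1-\chi}{2\Omega^2}-\sum_{i=1}^N\ell_i\bigg).
\end{equation}
\end{thm}

\subsubsection{Existence}

Given $\kappa,\Omega>0$, put $\eps=\Omega/\kappa$. Define
\begin{equation}\label{eq:Phi}
 \Phi=\sum_{i}\Big(\ell_i\log\frac{\ell_i}{\eps}-\ell_i\Big)+\sum_{i<i'}\int_{a_i}^{b_i}\!\!\int_{a_{i'}}^{b_{i'}}\frac{dy\,dx}{y-x}-\frac12\sum_i\int_{a_i}^{b_i}\log\big((x-e_0)(c-x)\big)\,dx .
\end{equation}
With $e_0=-1$ and $c=1$, this is a continuous function on the simplex
$\Delta_n=\{-1\le e_1\le\dots\le e_n\le1\}$. Let $\Phi_n$ be its minimum.

\begin{thm}[existence]\label{thm:main}
Let $n\ge1$ and $\kappa,\Omega>0$. Every minimizer of $\Phi$ lies in the interior of $\Delta_n$. Take a minimizer, and multiply $e_0,\dots,e_{n+1}$ by $e^{\Phi_n}/(4\Omega^2)$. Then \eqref{eq:sol} is a regular vacuum metric with $\lfloor n/2\rfloor$ black rings, and with a central black hole if $n$ is odd. All of its horizons have surface gravity $\kappa$ and angular velocity $\Omega$.
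\end{thm}

Hence there are infinitely many equilibrium phases at each temperature and angular velocity. The rings need not be thin.

\begin{rmk}
The values $n=1,2,3,4$ correspond to the four configurations studied before. The resulting curves $a_H(j)$ for $n=1,2$ are those of the Myers--Perry black hole and of the black ring; see Remark \ref{rmk:check}. For $n=4$ and $(e_1,\dots,e_4)=(-B,-A,A,B)$, eliminating $\eps$ from the equations for a critical point of $\Phi$ gives
\[
 (B-A)(A^2+6AB+B^2)=B^2(B+3A)(5A^2+2AB+B^2).
\]
This is equation (19) of \cite{IM10}, with $(h_1,h_3,h_4)=(1+B,1-A,1-B)$.
\end{rmk}

\subsubsection{The phase diagram}

For each $(n,\kappa,\Omega)$, choose any one of the solutions of Theorem \ref{thm:main}, and let $M_n,J_n,\cA_n$ be its mass, angular momentum and total area.

\begin{thm}[phase diagram]\label{thm:phase}
\begin{enumerate}[label=(\alph*)]
\item For fixed $\kappa$ and $\Omega$, the free energy $M_n-\kappa\cA_n/8\pi-\Omega J_n$ equals $M_n/3$ and is strictly increasing in $n$. As $n\to\infty$,
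\[
 M_n\to\frac{3\pi}{8\Omega^2},\qquad J_n\to\frac{\pi}{4\Omega^3},\qquad \cA_n\to0 .
\]
\item As $\Omega/\kappa\to\infty$, we have $(j,a_H)\to(1,0)$ uniformly in $n$.
\item Fix $n\ge2$ and let $R=\lfloor n/2\rfloor$. As $\Omega/\kappa\to0$, we have $j\to\infty$, and \eqref{eq:pred} holds.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not prove that the minimizer of $\Phi$ is unique, nor that it can be chosen continuously in $\eps$. We also do not claim that these are all the solutions in thermodynamic equilibrium.
\end{rmk}

\subsection{Comments on the proofs and organization of the paper}

The metric \eqref{eq:sol} is obtained from a diagonal solution of the type studied in \cite{ERW} by a Belinski--Zakharov transformation \cite{BZ} with one pole, located at $e_0$. A soliton placed on an axis was used to set a ring in rotation in \cite{ElF,EK}. We apply the transformation in the frame that rotates with the horizons, so that it acts on all of them at once. The other main point is that the balance conditions and the equality of the temperatures together are the equations for a critical point of $\Phi$. Creating a new short rod always lowers $\Phi$, and this keeps the minimizer away from the boundary of $\Delta_n$.

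Theorems \ref{thm:reg}, \ref{thm:main} and \ref{thm:phase} are proved in Sections \ref{sec:reg}, \ref{sec:exist} and \ref{sec:phase}. The absence of closed timelike curves depends on a lower bound for $G_{\psi\psi}$, which is obtained in Section \ref{sec:pos}. Theorem \ref{thm:alg} is verified directly in Section \ref{sec:alg}. The last two sections do not use the earlier ones, apart from the notation \eqref{eq:nj}.

\section{Proof of Theorem \ref{thm:reg}: regularity}\label{sec:reg}

Define vectors $\bn_1,\dots,\bn_{n+1}\in\mathbb Z^3$ by
\begin{equation}\label{eq:nj}
 \Big(f,\ \mu_c,\ \frac1{f\mu_c}\Big)=\Big(\prod_j\mu_j^{\bn_j^{(1)}},\ \prod_j\mu_j^{\bn_j^{(2)}},\ \prod_j\mu_j^{\bn_j^{(3)}}\Big).
\end{equation}
The partial sum $\bN_k=\bn_1+\dots+\bn_k$ equals $0$ for even $k\le n$, equals $(1,0,-1)$ for odd $k\le n$, and equals $(0,1,-1)$ for $k=n+1$. It follows that $s_{jl}=\bn_j\cdot\bn_l$, and that $\frac12|\bN_k|^2+\bN_k^{(3)}=0$ for all $k$.

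\subsection{Behavior near the rods}

For $1\le k\le n+1$, the \emph{$k$-th chart} consists of the coordinates $p=\mu(e_k)$, $q=-\mu^*(e_k)$ near the boundary segment $I_{k-1}\cup\{e_k\}\cup I_k$. We have $\sigma=pq$ and $z=e_k-p+q$, so $q=0$ on $I_{k-1}$ and $p=0$ on $I_k$. Near an open rod, a function is analytic in $(p,q)$ exactly when it is analytic in $(\sigma,z)$. With $\varrho_1=\sqrt{2p}$ and $\varrho_2=\sqrt{2q}$,
\begin{equation}\label{eq:E}
 \rho=\varrho_1\varrho_2,\qquad e^{2\nu}(d\rho^2+dz^2)=E\,(d\varrho_1^2+d\varrho_2^2),\qquad E:=2(p+q)e^{2\nu}.
\end{equation}

By a \emph{unit} we mean a positive function that is analytic in $(p,q)$ up to the boundary segment. In the $k$-th chart, $\mu_j$ is a unit for $j>k$, $\mu_k=p$, and $\mu_j=pq/|\mu^*(e_j)|$ is $pq$ times a unit for $1\le j<k$. Therefore $f$, $Y$ and $\mu_c$ are analytic. Each of them is a unit times the coordinate that vanishes on an adjacent horizon, axis of $\partial_\varphi$, or axis of $\partial_\psi$, respectively. If there is no such adjacent rod, it is a unit.

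\begin{lemma}\label{lem:static}
In each chart, $(p+q)e^{2\nu_0}$ is a unit. As $\rho\to0$ with $z\in I_k$,
\[
 \rho^2e^{2\nu_0}\sim\begin{cases}C_kY,& k\le n\text{ even},\\ 2C_kf,& k\le n\text{ odd},\\ 2\mu_c,&k=n+1.\end{cases}
\]
\end{lemma}

\begin{proof}
In the $k$-th chart, the following functions are units: $pqK_{jl}$ for $j,l<k$; $pK_{jk}$ for $j<k$; and $K_{jl}$ for $\max(j,l)>k$. Also $K_{kk}=(p+q)/p$. Hence, up to units,
\[
 \prod_{j,l}K_{jl}^{-s_{jl}/2}=\frac{q^{|\bN_{k-1}|^2/2}\,p^{|\bN_k|^2/2}}{p+q},\qquad \frac1{f\mu_c}=q^{\bN_{k-1}^{(3)}}p^{\bN_k^{(3)}}.
\]
This proves the first claim.

Now let $\rho\to0$ with $z\in I_k$. Then $K_{jl}\sim\sigma/(\mu_j\mu_l)$ for $j,l\le k$, $K_{jl}\sim(e_l-e_j)/\mu_l$ for $j\le k<l$, and $K_{jl}\to1$ for $j,l>k$. So, with $C_{n+1}=1$,
\[
 \rho^2e^{2\nu_0}\sim C_kY\,\sigma^{-|\bN_k|^2/2}\prod_j\mu_j^{\bn_j\cdot\bN_k}.
\]
By \eqref{eq:nj}, the last product equals $1$, $f^2\mu_c$ and $f\mu_c^2$ in the three cases.
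\end{proof}

Let $\xi=\partial_t+\Omega\partial_\psi$. From \eqref{eq:sol},
\begin{equation}\label{eq:xi}
 G(\xi,\partial_t)=-\frac{2\Omega^2f}{\tau},\qquad G(\xi,\xi)=\frac{2\Omega^2f[\lambda^2/F]}{\tau}.
\end{equation}

\begin{lemma}\label{lem:rods}
In each chart, $\tau$ and $E$ are units, and $G$ and $G(\xi,\cdot)/f$ are analytic. As $\rho\to0$ with $z\in I_k$,
\begin{equation}\label{eq:limits}
 \frac{Y}{\rho^2e^{2\nu}}\to\frac1{\Gamma_k},\qquad
 \frac{-G(\xi,\xi)}{\rho^2e^{2\nu}}\to\frac{\Omega^2}{\Gamma_k},\qquad
 \frac{G_{\psi\psi}}{\rho^2e^{2\nu}}\to1,
\end{equation}
for even $k\le n$, for odd $k\le n$, and for $k=n+1$, respectively. On $I_{n+1}$ we have $G_{t\psi}=0$.
\end{lemma}

\begin{proof}
Near $I_0$ the coefficients of $F$ are analytic in $(\sigma,z)$, and $\lambda_\pm<\mu_1$. The divided differences in \eqref{eq:sol} are symmetric analytic functions of $\lambda_+$ and $\lambda_-$. So they are analytic in $\lambda_++\lambda_-=e_0-z$ and $\lambda_+\lambda_-=-\sigma$, also at $z=e_0$. On $I_0$ we have $\{\lambda_+,\lambda_-\}=\{0,e_0-z\}$, and $F(e_0-z)=1/(2\Omega^2)$ by \eqref{eq:Omega}. Hence $\tau=2\Omega^2$ there. With Lemma \ref{lem:static}, this settles the case of $I_0$.

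Near the boundary points with $z>e_0$, the functions $-\lambda_-$, $r$ and $F_-$ are units, and $\lambda_+=\sigma/|\lambda_-|$ is analytic. By \eqref{eq:FF},
\begin{equation}\label{eq:Fplus}
 fF_+=\frac{\mu_c}{2\Omega^2F_-},\qquad \frac{\lambda_+}{F_+}=\frac{2\Omega^2F_-\,f\,|\mu^*(c)|}{|\lambda_-|}.
\end{equation}
Both functions are analytic and nonnegative. Thus $r\tau=\lambda_+/F_++|\lambda_-|/F_-$ is a unit, and $f[F]$ and $[\lambda^2/F]$ are analytic. In view of \eqref{eq:xi} and Lemma \ref{lem:static}, this proves the first sentence.

Let $z\in I_k$ with $1\le k\le n$, and $\rho=0$. Then $\lambda_+=\lambda_+/F_+=0$ and $\lambda_-=e_0-z$. So $\tau=1/F_-$ and $[\lambda^2/F]=\lambda_-\tau$. The difference $\mu_j-\lambda_-$ equals $z-e_0$ for $j\le k$, and $e_j-e_0$ for $j>k$. Comparing with \eqref{eq:Omega}, we get
\[
 \frac{\tau}{2\Omega^2}=\prod_{j=1}^k\Big(\frac{e_j-e_0}{z-e_0}\Big)^{(-1)^j}
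 =\frac{\Gamma_k}{C_k}\times\begin{cases}1,&k\text{ even},\\ z-e_0,&k\text{ odd}.\end{cases}
\]
Also $G(\xi,\xi)/f=-2\Omega^2(z-e_0)$. The first two limits now follow from Lemma \ref{lem:static}.

Finally let $z\in I_{n+1}$ and $\rho\to0$. All $\mu_j$ are $O(\sigma)$, so $h_-=O(\sigma)$ and $F_-=r+O(\sigma)$. By \eqref{eq:Fplus}, $F_+=O(\sigma)$. Since $h/F=1+\lambda/F$, we have $r\tau=h_+/F_++O(\sigma)$. Therefore
\[
 G_{\psi\psi}=2fF_+\,r\tau+O(\sigma^2)=\mu_c\tau/\Omega^2+O(\sigma^2),
\]
which gives the third limit. On $I_{n+1}$ both $G_{\psi\psi}$ and $\det G$ vanish, and hence so does $G_{t\psi}$.
\end{proof}

\subsection{Behavior at infinity}

Here $p=\mu(c)$ and $q=-\mu^*(c)$, and $E$ is defined with these coordinates. Set
\[
 s=\frac1{p+q}=\frac2{|x|^2},\qquad u=ps=\frac{x_1^2+x_2^2}{|x|^2}.
\]
In this subsection $O(s^m)$ denotes $s^m$ times a function that is analytic in $(s,u)$ near $\{0\}\times[0,1]$.

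\begin{lemma}\label{lem:inf}
Each of $E$, $G_{\psi\psi}/2p$ and $Y/2q$ is $1+O(s)$. Moreover,
\[
 G_{tt}=-1+\frac{1-\chi}{2\Omega^2}\,s+O(s^2),\qquad
 G_{t\psi}=-\frac{us}{\Omega}\bigg(\frac{1-\chi}{2\Omega^2}-\sum_i\ell_i+O(s)\bigg).
\]
\end{lemma}

\begin{proof}
Write $\mu(e_j)=p\,m_j$ for $0\le j\le n+1$. Then \eqref{eq:roots} reads
\[
 um_j^2-\big(2u-1+s(e_j-c)\big)m_j-(1-u)=0 .
\]
For $s=0$ the root $m_j=1$ is simple for all $u\in[0,1]$. Hence $m_j=1+s(e_j-c)+O(s^2)$. We have $\lambda_+=pm_0$ and $\lambda_-=-q/m_0$. It follows that, up to factors $1+O(s)$,
\[
 f=1,\qquad F_+=\frac{u}{2\Omega^2},\qquad F_-=r=\frac1s,\qquad \tau=2\Omega^2,\qquad K_{jl}=\frac1u .
\]
Since $\sum_{j,l}s_{jl}=2$, we obtain $E=1+O(s)$. Also $Y/2q=1/f$.

By \eqref{eq:FF},
\[
 G_{tt}=\frac{p\,(F_+-F_-)}{\lambda_+F_--\lambda_-F_+}
 =-\frac1{m_0}\cdot\frac{1-us/2\Omega^2+O(s^2)}{1+(1-u)s/2\Omega^2+O(s^2)} .
\]
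This gives the stated expansion, because $c-e_0=\chi/2\Omega^2$.

For the other two coefficients we use the partial fraction expansion \eqref{eq:partial} of $h$. Its coefficients satisfy $\gamma_i=u^2(\gamma_i^\infty+O(s))$, where
\begin{equation}\label{eq:gammainf}
 (c-w)\prod_i\frac{b_i-w}{a_i-w}+w=c+\sum_i\ell_i+\sum_i\frac{\gamma_i^\infty}{a_i-w}.
\end{equation}
We find $h_\pm=p(1+O(s))$, and so $G_{\psi\psi}=2p(1+O(s))$. Finally,
\[
 [h]=\sum_i\frac{\gamma_i}{(\mu(a_i)-\lambda_+)(\mu(a_i)-\lambda_-)}=us\bigg(\sum_i\frac{\gamma_i^\infty}{a_i-e_0}+O(s)\bigg).
\]
The last sum is evaluated by setting $w=e_0$ in \eqref{eq:gammainf}.
\end{proof}

\subsection{Completion of the proof}

\subsubsection*{Conditions (R1) and (R2)}

Keep the coordinates $p,q$ of the last subsection. By \eqref{eq:E},
\[
 g=G_{tt}dt^2+2G_{t\psi}\,dt\,d\psi+E|dx|^2+\Big(\frac{G_{\psi\psi}}{2p}-E\Big)\varrho_1^2d\psi^2+\Big(\frac{Y}{2q}-E\Big)\varrho_2^2d\varphi^2 .
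\]
We use Lemma \ref{lem:rods} and the assumption that $\Gamma_k=1$ for even $k$. Away from the closed horizon rods, all the coefficients are analytic in $(p,q)$. The first bracket and $G_{t\psi}$ are divisible by $p$, and the second bracket is divisible by $q$. Since $\varrho_1^2d\psi=x_1dx_2-x_2dx_1$ and $\varrho_2^2d\varphi=x_3dx_4-x_4dx_3$, the metric is analytic in $(t,x)$. Its determinant in these coordinates is $-E^2$, so it is Lorentzian. This is (R1).

Near infinity, by Lemma \ref{lem:inf}, the first bracket and $G_{t\psi}$ are $u\,O(s)$, and the second bracket is $(1-u)O(s)$. This gives (R2). Formulas \eqref{eq:MJ} follow from Lemma \ref{lem:inf} and \eqref{eq:MJdef}.

\subsubsection*{Condition (R4)}

We use the usual Kruskal-type coordinates, as in \cite{CES}. Let $I_k$ be a horizon rod, let $\kappa=\Omega/\sqrt{\Gamma_k}$, and take the chart at one of its end-points. Let $x$ be the one of $\varrho_1,\varrho_2$ that vanishes on $I_k$, and let $y$ be the other. By Lemma \ref{lem:rods},
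\[
 G(\xi,\xi)=-\kappa^2Ex^2+x^4g_1,\qquad G(\xi,\partial_\psi)=x^2g_2,
\]
where $g_1$ and $g_2$ are analytic in $(x^2,y^2)$. Put $\tilde\psi=\psi-\Omega t$, $U=xe^{-\kappa t}$ and $V=xe^{\kappa t}$. Then $x^2=UV$ and $\omega:=x^2dt=(UdV-VdU)/2\kappa$, and
\[
 g=E\,(dU\,dV+dy^2)+g_1\omega^2+2g_2\,\omega\,d\tilde\psi+G_{\psi\psi}\,d\tilde\psi^2+Yd\varphi^2 .
\]
On $I_k$ we have $Y>0$, and $G_{\psi\psi}>0$ by Proposition \ref{prop:pos}. So this metric is analytic and nondegenerate across $UV=0$ when $y>0$.

It remains to look at $y=0$. If the adjacent rod is an axis of $\partial_\varphi$, then $Y-Ey^2$ is divisible by $y^4$, and $G_{\psi\psi}>0$ by Proposition \ref{prop:pos}. If it is $I_{n+1}$, then $G_{\psi\psi}-Ey^2$ is divisible by $y^4$, $g_2$ is divisible by $y^2$, and $Y>0$. In each case the metric is analytic and nondegenerate in the Cartesian coordinates $ye^{i\varphi}$, respectively $ye^{i\tilde\psi}$. The coordinates $x$ belonging to the two end-points differ over $I_k$ by a unit, so the two extensions are compatible.

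Now $\xi=\kappa(V\partial_V-U\partial_U)$, so $UV=0$ is a bifurcate Killing horizon of $\xi$ with surface gravity $\kappa$. Its bifurcation surface is $\overline{I_k}\times T^2$ with a circle collapsed at each end. It is $S^3$ if the two circles are different, which happens for $k=n$, and it is $S^1\times S^2$ otherwise. As $\rho\to0$ we have $\rho^2=-Y\det G\sim-YG(\xi,\xi)G_{\psi\psi}$. Hence $e^{2\nu}YG_{\psi\psi}=\kappa^{-2}$ on $I_k$, which gives the area.

\subsubsection*{Condition (R3)}

By Proposition \ref{prop:pos}, $-g^{-1}(dt,dt)=G_{\psi\psi}/(2f\mu_c)\ge1/f$. By continuity $dt$ is timelike on all of $\R\times\Sigma$. Completing the square in $d\psi$, we see that a causal curve parametrized by $t$ satisfies
\[
 e^{2\nu}(\dot\rho^2+\dot z^2)\le f .
\]
In a horizon chart $f\le Cx^2$, so $|\dot x|\le C'x$. Near infinity the speed of the curve is bounded by (R2). Thus the curve stays in a compact subset of $\Sigma$ during any bounded interval of $t$, and its speed is bounded there. So $t$ takes all real values on every inextendible causal curve. This proves (R3) and completes the proof of Theorem \ref{thm:reg}.

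\section{Proof of Theorem \ref{thm:main}: existence}\label{sec:exist}

\begin{lemma}\label{lem:crit}
An interior point of $\Delta_n$ is a critical point of $\Phi$ if and only if
\begin{equation}\label{eq:equil}
 \Gamma_k=1\quad(k\text{ even}),\qquad \Gamma_k=\eps^2\quad(k\text{ odd}),\qquad 1\le k\le n.
\end{equation}
At such a point $\Phi=\log\chi$.
\end{lemma}

\begin{proof}
Let $e_k$, $1\le k\le n$, be an end-point of $(a_i,b_i)$. Then
\begin{equation}\label{eq:grad}
 (-1)^k\frac{\partial\Phi}{\partial e_k}=\log\frac{\ell_i}{\eps}+\sum_{i'\ne i}\int_{a_{i'}}^{b_{i'}}\frac{dx}{|x-e_k|}-\frac12\log\big((e_k-e_0)(c-e_k)\big).
\end{equation}
On the other hand, by \eqref{eq:Gamma},
\[
 \log\frac{\Gamma_k}{\Gamma_{k-1}}=\sum_{1\le j<k}s_{jk}\log(e_k-e_j)-\sum_{l>k}s_{kl}\log(e_l-e_k)+(-1)^k\log(e_k-e_0).
\]
Evaluating the integrals in \eqref{eq:grad} and comparing the coefficients of the logarithms, we obtain
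\[
 \frac{\partial\Phi}{\partial e_k}=(-1)^{k-1}\log\eps-\frac12\log\frac{\Gamma_k}{\Gamma_{k-1}} .
\]
Since $\Gamma_0=1$, this proves the first claim.

Now regard $e_0$ as a variable too. Under a dilation of all the points about $c$, the function $\Phi$ is homogeneous of degree one, because the logarithms of the dilation factor in the first and third sums of \eqref{eq:Phi} cancel. Hence at a critical point Euler's relation reduces to
\[
 \Phi=(e_0-c)\frac{\partial\Phi}{\partial e_0}=-\sum_i\int_{a_i}^{b_i}\frac{dx}{x-e_0}=\log\chi ,
\]
where we used $c-e_0=2$.
\end{proof}

We put $\Phi_0=0$, which is the value of $\Phi$ when there are no intervals.

\begin{lemma}\label{lem:min}
For every $n\ge1$ we have $\Phi_n<\Phi_{n-1}$, and all minimizers lie in the interior of $\Delta_n$.
\end{lemma}

\begin{proof}
Let $\Lambda(\ell)=\ell\log\ell-\ell$. For two adjacent intervals of lengths $\ell$ and $\ell'$, the double integral in \eqref{eq:Phi} equals $\Lambda(\ell+\ell')-\Lambda(\ell)-\Lambda(\ell')$. So $\Phi$ is unchanged if two adjacent intervals are merged, or if an interval of length zero is deleted. Consequently, the values of $\Phi$ on the face $e_n=1$ of $\Delta_n$ are its values on $\Delta_{n-1}$. Its values on a face $e_k=e_{k+1}$, $1\le k<n$, are among its values on $\Delta_{n-2}$.

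We argue by induction on $n$. Take a minimizer on $\Delta_{n-1}$, which is an interior point, and add the point $e_n=1-\eta$ with small $\eta>0$. If $n$ is odd, this creates the interval $(1-\eta,1)$. The first sum in \eqref{eq:Phi} changes by $\eta\log\eta+O(\eta)$, the second by $O(\eta)$, and the third by $-\frac12\eta\log\eta+O(\eta)$. If $n$ is even, the last interval $(e_{n-1},1)$ is shortened by $\eta$. The third sum changes by $\frac12\eta\log\eta+O(\eta)$, and the others by $O(\eta)$. In both cases $\Phi$ changes by
\[
 \tfrac12\eta\log\eta+O(\eta)<0 .
\]
Hence $\Phi_n<\Phi_{n-1}$.

By the first paragraph, a minimizer on $\Delta_n$ must therefore satisfy $e_1<\dots<e_n<1$. Finally, by \eqref{eq:grad}, $\partial\Phi/\partial e_1\to-\infty$ as $e_1\downarrow-1$ with the other points fixed. So $e_1=-1$ is impossible as well.
\end{proof}

By the two lemmas, a minimizer satisfies \eqref{eq:equil} and has $\chi=e^{\Phi_n}$. The dilation by $\chi/(4\Omega^2)$ preserves $\chi$ and all $\Gamma_k$, and it makes $c-e_0=\chi/(2\Omega^2)$. So \eqref{eq:Omega} holds with the prescribed $\Omega$. By Theorems \ref{thm:alg} and \ref{thm:reg}, the metric is Ricci-flat and regular, and every horizon has angular velocity $\Omega$ and surface gravity $\Omega/\eps=\kappa$. Theorem \ref{thm:main} is proved.

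\section{Proof of Theorem \ref{thm:phase}: the phase diagram}\label{sec:phase}

In this section the $\ell_i$ are the lengths before the dilation. Let $L=\sum_i\ell_i\le2$ and $\chi=e^{\Phi_n}$. Theorem \ref{thm:reg} gives
\begin{equation}\label{eq:MJA}
 M_n=\frac{3\pi(1-\chi)}{8\Omega^2},\qquad J_n=\frac{\pi}{4\Omega^3}\Big(1-\chi-\frac{\chi L}2\Big),\qquad \cA_n=\frac{\pi^2\eps\chi L}{\Omega^3},
\end{equation}
and so
\begin{equation}\label{eq:ja}
 j=\frac{1-\chi-\chi L/2}{(1-\chi)^{3/2}},\qquad a_H=\frac{\sqrt2\,\eps\chi L}{(1-\chi)^{3/2}} .
\end{equation}

\subsubsection*{Part (a)}

The formula for the free energy follows from \eqref{eq:MJA}, and its monotonicity from Lemma \ref{lem:min}. For the limits we must show that $\Phi_n\to-\infty$. Take $R$ intervals of length $1/(4R)$ with left end-points $-\frac12+(i-1)/R$. The distance between the $i$-th and the $i'$-th is at least $3|i-i'|/(4R)$. So the first sum in \eqref{eq:Phi} is $-\frac14\log R+O(1)$, the second is at most $\frac1{12}(1+\log R)$, and the third is bounded. Hence $\Phi_{2R}\le-\frac16\log R+O(1)$.

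\subsubsection*{Part (b)}

For $n=1$, equation \eqref{eq:equil} is $(1-e_1)/(1+e_1)=\eps^2$, and so $\chi=(1+e_1)/2=1/(1+\eps^2)$. By Lemma \ref{lem:min} we have $\chi\le1/(1+\eps^2)$ for every $n$. The claim follows from \eqref{eq:ja}.

\subsubsection*{Part (c)}

Take $R$ intervals of length $\eps$ with left end-points $i\eps^{1/3}$, $1\le i\le R$. This shows that
\begin{equation}\label{eq:upper}
 \Phi_n\le\Phi_{2R}\le-R\eps+O(\eps^{5/3}).
\end{equation}
For a lower bound, let $H(x)=x\log x-x+1\ge0$. We drop the second sum in \eqref{eq:Phi}. In the third sum we use $1-x^2\le1$ on the first $R$ intervals, and $1-x^2\le2(1-x)$ on the remaining one if $n$ is odd. This gives
\[
 \Phi\ge-R\eps+\eps\sum_{i=1}^RH(\ell_i/\eps)+\eps^2\Big(H\big(\ell_{R+1}/2\eps^2\big)-1\Big),
\]
where the last term is present only for odd $n$. Together with \eqref{eq:upper}, it follows that $\Phi_n=-R\eps+O(\eps^{5/3})$, and that at a minimizer $\ell_i/\eps\to1$ for $i\le R$ and $\ell_{R+1}=O(\eps^{5/3})$. Thus $1-\chi\sim R\eps$ and $L\sim R\eps$. By \eqref{eq:ja},
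\[
 j\sim\frac1{2\sqrt{R\eps}},\qquad a_H\sim\sqrt{\frac{2\eps}{R}} ,
\]
which proves (c).

\begin{rmk}\label{rmk:check}
For $n=1$ we have $L=2(1-\chi)$, and \eqref{eq:ja} gives $a_H^2=8(1-j^2)$. For $n=2$, equation \eqref{eq:grad} forces $-e_1=e_2=:v$, and we get $j^2=(1+v)^3/(8v)$ and $a_H^2=4v(1-v)$. These are the known curves \cite[(2.2), (2.3)]{EEF}.
\end{rmk}

\section{Positivity of $G_{\psi\psi}$}\label{sec:pos}

The following bound holds for all choices of the points $e_j$, whether or not the balance conditions are satisfied.

\begin{prop}\label{prop:pos}
For $\rho>0$ we have $G_{\psi\psi}\ge2\mu_c$.
\end{prop}

\begin{proof}
The partial fraction expansion of $h=F+\lambda$ is
\begin{equation}\label{eq:partial}
 h(\lambda)=\mu_c+\sum_i\big(\mu(b_i)-\mu(a_i)\big)+\sum_i\frac{\gamma_i}{\mu(a_i)-\lambda},
\end{equation}
where
\[
 \gamma_i=\big(\mu_c-\mu(a_i)\big)\big(\mu(b_i)-\mu(a_i)\big)\prod_{i'\ne i}\frac{\mu(b_{i'})-\mu(a_i)}{\mu(a_{i'})-\mu(a_i)} .
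\]
The intervals $[\mu(a_i),\mu(b_i)]$ are disjoint, so $\gamma_i>0$. Hence $h$ is positive and increasing on $(-\infty,\mu_1)$. In particular,
\[
 0<h_-<h(0)=\mu_c/f<h_+ .
\]
Since $[h/F]=[\lambda/F]=\tau$, we conclude that
\[
 r\,[h^2/F]=\frac{h_+^2}{F_+}-\frac{h_-^2}{F_-}\ge h_+\Big(\frac{h_+}{F_+}-\frac{h_-}{F_-}\Big)=h_+r\tau .
\]
Therefore $G_{\psi\psi}\ge2fh_+\ge2\mu_c$.
\end{proof}

\section{Proof of Theorem \ref{thm:alg}}\label{sec:alg}

Let $D=\partial_z-i\partial_\rho$ and $\zeta=i\rho/2$. Let $\bG=G\oplus Y$, a $3\times3$ matrix with determinant $-\rho^2$, and let $\bB=(D\bG)\bG^{-1}$. It is classical (see \cite{Har}) that \eqref{eq:metric} is Ricci-flat if and only if
\begin{gather}
 \bar D(\rho\bB)+D(\rho\bar\bB)=0,\label{eq:ein1}\\
 D\nu=-\frac1{4\zeta}+\frac\zeta4\tr\bB^2 .\label{eq:ein2}
\end{gather}
Equation \eqref{eq:ein1} holds block by block. It is preserved if a block is multiplied by a positive function whose logarithm is harmonic in $\R^3$. Equation \eqref{eq:ein1} and $\tr\bB^2$ are also unaffected by a constant linear change of $(t,\psi)$.

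For a root $\lambda$ of \eqref{eq:roots}, put $y(\lambda)=1/(\zeta-\lambda)$. Differentiating \eqref{eq:roots} and using $\zeta^2=-\sigma$, we find
\begin{equation}\label{eq:rules}
 D\log|\lambda|=y(\lambda),\qquad D\log|\lambda-\lambda'|=\zeta\,y(\lambda)y(\lambda'),\qquad \zeta\big(y(\mu(e))+y(\mu^*(e))\big)=1 .
\end{equation}
Here $\lambda'\ne\lambda$ is a root of \eqref{eq:roots} for the same or for another value of $e$. Also $D\log\sigma=1/\zeta$. The function $\log\mu_j$ is harmonic, since $\rho D\log\mu_j=-2i(1+D\mu_j)$. We write $y_j=y(\mu_j)$ and $y_\pm=y(\lambda_\pm)$.

\subsubsection*{The static solution}

The matrix $\bG_0=\diag(-f,2\mu_c,Y)$ solves \eqref{eq:ein1}. By \eqref{eq:nj}, the right-hand side of \eqref{eq:ein2} for $\bG_0$ is
\[
 \frac\zeta4\sum_{j,l}s_{jl}\,y_jy_l+\frac12\sum_j\bn_j^{(3)}y_j .
\]
Since $K_{jl}=(\mu_l-\mu^*(e_j))/\mu_l$, the rules \eqref{eq:rules} give $D\log K_{jl}=-\zeta y_jy_l$. So this expression equals $D\nu_0$. Thus $(\bG_0,\nu_0)$ is a solution; it is the static multi-ring metric of the class considered in \cite{ERW}.

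\subsubsection*{Equation \eqref{eq:ein1}}

We write the one-soliton transformation in the standard form of a Darboux matrix (see \cite{MS}). Let $\tilde\psi=\psi-\Omega t$. Then $h\,d\psi-\Omega F\,dt=F\,d\tilde\psi+\lambda\,d\psi$. Hence in the coordinates $(\tilde\psi,\psi)$ the block $G$ is $2fP$, where
\[
 P=\frac1{r\tau}\Big(\frac{v_+v_+^T}{F_+}-\frac{v_-v_-^T}{F_-}\Big),\qquad v_\pm=\begin{pmatrix}F_\pm\\ \lambda_\pm\end{pmatrix}.
\]
Let $P_0=\diag(F_+F_-/\sigma,1)$ and $S=PP_0^{-1}$. The vector $P_0^{-1}v_\pm=\lambda_\pm(-\lambda_\mp/F_\mp,1)^T$ is orthogonal to $v_\mp$, and one finds $Sv_\pm=\lambda_\pm v_\pm$. Therefore
\[
 S=W\diag(\lambda_+,\lambda_-)W^{-1},\qquad W=\begin{pmatrix}F_+/\lambda_+&F_-/\lambda_-\\1&1\end{pmatrix},\qquad \det W=\frac{F_+F_-\,r\tau}{\sigma}.
\]
In particular $\det P=-F_+F_-$. By \eqref{eq:FF}, the determinant of $G$ in the coordinates $(t,\psi)$ is $4\Omega^2f^2\det P=-2f\mu_c$, as claimed.

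Let $\Upsilon=D\log(\mu_c/f)$. By \eqref{eq:FF}, the matrix $P_0$ solves \eqref{eq:ein1}, and
\[
 B_0:=(DP_0)P_0^{-1}=\diag(\Upsilon-1/\zeta,\,0).
\]
By \eqref{eq:rules}, $D\log F_\pm=\zeta y_\pm\Upsilon$. So $DW=\zeta B_0W\diag(y_+,y_-)$. With $T=\zeta I-S$, this reads
\begin{equation}\label{eq:DW}
 (DW)W^{-1}=\zeta B_0T^{-1}.
\end{equation}
Using also $D\lambda_\pm=\lambda_\pm y_\pm$, we get
\begin{equation}\label{eq:DS}
 DS=\zeta(B_0S-SB_0)T^{-1}+ST^{-1}=\zeta(B-B_0)-I,\qquad B:=TB_0T^{-1}+T^{-1}.
\end{equation}
The relation $BT-TB_0=I$ turns \eqref{eq:DS} into $DS=BS-SB_0$. Hence $DP=BP$. Equation \eqref{eq:DS} also says that
\[
 \rho B=\rho B_0-2i(DS+I).
\]
Since $S$ is real, the last term contributes $-2i\bar DDS+2iD\bar DS=0$ to \eqref{eq:ein1}. Thus $P$ solves \eqref{eq:ein1}, and so does $\bG$.

\subsubsection*{Equation \eqref{eq:ein2}}

From \eqref{eq:DW} and \eqref{eq:rules},
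\[
 \zeta\tr(B_0T^{-1})=D\log\det W=\Upsilon-\frac1\zeta+\zeta y_+y_-+D\log\tau .
\]
Therefore
\begin{align*}
 \zeta\tr B^2&=\zeta\tr B_0^2+2\zeta\tr(B_0T^{-1})+\zeta(y_+^2+y_-^2)\\
 &=\zeta\Upsilon^2-\frac1\zeta+\zeta(y_++y_-)^2+2D\log\tau=\zeta\Upsilon^2+2D\log\tau .
\end{align*}
Also $\tr B=D\log|\det P|=\Upsilon$. For the static solution, the role of $P$ is played by $\diag(-\frac12,\mu_c/f)$, and the corresponding matrix $B$ is $\diag(0,\Upsilon)$. It has trace $\Upsilon$, and its square has trace $\Upsilon^2$. The factor $2f$ and the entry $Y$ are the same for the two solutions. Hence the right-hand sides of \eqref{eq:ein2} for $\bG$ and for $\bG_0$ differ by $\frac12D\log\tau$. By \eqref{eq:sol} this equals $D(\nu-\nu_0)$, and Theorem \ref{thm:alg} follows.

\end{document}
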